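\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof for the critical one-dimensional MDLA]{A short proof of the scaling limit of the critical one-dimensional multi-particle DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elboim, Nam and Sly showed that one-dimensional multi-particle Diffusion Limited Aggregation (MDLA) at density $1$ grows like $t^{2/3}$, and that the rescaled aggregate converges to $\int_0^s(3V_r)^{-2/3}dr$, where $V$ is the Bessel process of dimension $\frac83$. We give a short, self-contained proof of their theorem.

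The proof follows the mass $D_t$ missing from the cloud of particles ahead of the aggregate. A single energy inequality for the discrete heat equation shows that the speed is close to $1/(2D_t)$ in a mean square sense. An exact formula for the drift of $D_t^3$ then identifies its limit as a multiple of $V^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In multi-particle Diffusion Limited Aggregation (MDLA), an aggregate grows by capturing particles from a cloud of random walks. We consider the model on $\mathbb Z$. At time $0$ the aggregate is $\{0\}$, and the other sites carry independent $\mathrm{Poisson}(\lambda)$ numbers of particles. The particles perform independent continuous-time simple random walks with total jump rate $1$. When a particle tries to step onto the aggregate, the step is cancelled, the site it occupies joins the aggregate, and all particles on that site are frozen forever. The two half-lines do not interact. We keep only the positive one and write $X_t$ for the right endpoint of the aggregate.

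The growth of $X_t$ changes at $\lambda=1$. It is of order $\sqrt t$ for $\lambda<1$, by work of Kesten and Sidoravicius \cite{KS}, and linear for $\lambda>1$, by work of Sly \cite{Sly}. At $\lambda=1$, the order $t^{2/3}$ was supported by a PDE heuristic of Sidoravicius and R\'ath \cite{SR}, and an upper bound of this order follows from the results of Dembo and Tsai \cite{DT}. Elboim, Nam and Sly \cite{ENS} settled the critical case by proving the following theorem. Throughout the paper $\lambda=1$.

\begin{theorem}[Elboim, Nam and Sly]\label{thm:main}
Let $V$ be the Bessel process of dimension $\frac83$ started at $0$, so that $dV_s=\frac56\frac{ds}{V_s}+dB_s$, and put $Z_s=(3V_s)^{-2/3}$. Then
\[
\big\{t^{-2/3}X_{st}\big\}_{s\ge0}\overset{d}{\longrightarrow}\Big\{\int_0^sZ_r\,dr\Big\}_{s\ge0},\qquad t\to\infty .
\]
\end{theorem}

We prove convergence in the Skorokhod space on $[0,\infty)$. As the limit is continuous, this includes convergence of the finite-dimensional distributions.

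To our knowledge, the proof in \cite{ENS} is the only previous one. It expands the speed of the aggregate to second order around a Poisson process of constant rate, compares the first-order term with a critical branching process, computes the mean of the second-order term by Fourier analysis, and maintains the validity of the expansion through a multiscale induction. The present proof needs none of these steps and uses no result of \cite{ENS}. Instead of the speed we study the deficit of mass ahead of the aggregate, whose drift and variance are explicit. The one substantial estimate, Proposition~\ref{prop:main}, holds from time $0$, so there is no initial phase to treat separately. Apart from basic facts on point processes, Bessel processes and weak convergence, we quote only a textbook diffusion approximation theorem (Theorem~\ref{thm:EK}).

\subsection{Related models and methods}
In the frictionless model of \cite{DT}, the front advances by the number of particles it absorbs. No mass is lost, and the critical scaling limit is a different, discontinuous process. Blore, Flynn and Hambly \cite{BFH1,BFH2} studied Brownian versions of that model and their connection with the supercooled Stefan problem; \cite{BFH2} also treats a subcritical off-lattice MDLA. For MDLA in higher dimensions see \cite{SS,Sly}.

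Several of our ingredients come from earlier work. The cloud is conditionally Poisson given the history of the aggregate. This goes back to \cite{KS}, where it is attributed to Kurtz, and it is the basis of the formula for the speed used in \cite{Sly,ENS}. We reprove it in Lemma~\ref{lem:poisson}. The conditional density is treated as a piecewise deterministic Markov process in \cite{BFH2}. Counting the particles that are lost in the aggregate underlies the heuristic of \cite{SR} and the $t^{3/4+o(1)}$ bound of \cite[Section 3.1]{ENS}, and \eqref{eq:LD} below is a form of that count. Identities for the mass and the first moment are classical for the Stefan problem, and testing a parabolic equation against a positive part is the truncation method of De Giorgi and Stampacchia. What is new here is the functional of Lemma~\ref{lem:energy} and its use to relate the speed to the deficit.

\subsection{Further directions}
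A conjecture in \cite{ENS} describes the limit for i.i.d.\ initial configurations that are not Poisson. Our argument relies on Lemma~\ref{lem:poisson} and does not address it. We also do not treat the near-critical regimes discussed there.

\section{The density profile and proof outline}\label{sec:profile}

Write $\Delta f(k)=f(k+1)-2f(k)+f(k-1)$ for $k\ge1$. By the \emph{heat equation} we mean $\partial_tf=\frac12\Delta f$ on $k\ge1$, with a prescribed constant value at $k=0$. Its bounded solutions are given by the random walk stopped at $0$, so they are unique and depend monotonically on the data. Sums over $k$ run over $k\ge1$ unless indicated otherwise, and $C$ denotes an absolute constant.

\subsection{The speed of the aggregate}
We define a profile $v_t:\{0,1,2,\dots\}\to[0,1]$ from the path of $X$ as follows.
\begin{itemize}
\item $v_t(0)=1$ for all $t$, and $v_0(k)=0$ for $k\ge1$.
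\item Between the jumps of $X$, $v$ solves the heat equation.
\item If $X$ jumps at time $t$, then $v_t(k)=v_{t-}(k+1)$ for $k\ge1$.
\end{itemize}
Put
\[
u_t=1-v_t,\qquad p_t=u_t(1),\qquad D_t=\sum_kv_t(k).
\]
The proof of the next lemma identifies $u_t(k)$ as the conditional density of particles at $X_t+k$. Accordingly we call $D_t$ the \emph{deficit} and $p_t/2$ the \emph{speed}. All martingales below refer to the filtration generated by $X$.

\begin{lem}\label{lem:poisson}
The counting process $X$ has intensity $p_{t-}/2$. In particular, $M_t=X_t-\frac12\int_0^tp_s\,ds$ is a martingale with predictable quadratic variation $\frac12\int_0^tp_s\,ds$.
\end{lem}

\begin{proof}
Let $0=\tau_0<\tau_1<\cdots$, where $\tau_n$ is the time of the $n$th jump. We show by induction that, given $\tau_1,\dots,\tau_n$, the positions of the unfrozen particles at time $\tau_n$, measured from $X_{\tau_n}$, form a Poisson process on $\{1,2,\dots\}$ with intensity $u_{\tau_n}$. This is true for $n=0$.

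Assume it for $n$ and condition on $\tau_1,\dots,\tau_n$. Let the unfrozen particles continue their walks forever, ignoring the aggregate. By the strong Markov property and the marking theorem, their trajectories form a Poisson process on path space. Let $\sigma$ be the time at which a trajectory first hits $0$. Let $\tilde u$ solve the heat equation with $\tilde u_0=u_{\tau_n}$ and $\tilde u_r(0)=0$. This is the forward equation of the walk killed at $0$, so $\tilde u_r(k)$ is the mean number of trajectories that are at $k$ at time $r$ and have $\sigma>r$. Hence the values of $\sigma$ form a Poisson process of intensity $\frac12\tilde u_r(1)\,dr$, whose first point is $\tau_{n+1}-\tau_n$.

Given that this first point equals $r$, the other trajectories form the original Poisson process restricted to $\{\sigma>r\}$, by the Mecke formula \cite[Chapter 4]{LP}. Their positions at time $r$ are therefore Poisson with intensity $\tilde u_r$. Those at site $1$ freeze and the origin moves one step. This leaves the intensity $\tilde u_r(k+1)=u_{\tau_{n+1}}(k)$, $k\ge1$, and completes the induction.

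We have also shown that the conditional hazard rate of $\tau_{n+1}-\tau_n$ is $\frac12\tilde u_r(1)\le\frac12$. So the jumps do not accumulate. The intensity of a point process in its own filtration is given by these hazard rates \cite[Chapter III]{Bremaud}, and $\tilde u_r(1)=p_{\tau_n+r}$ up to the next jump.
\end{proof}

\begin{lem}\label{lem:shape}
For all $t\ge0$, the profile $v_t$ is convex and nonincreasing, and for $k\ge1$,
\begin{equation}\label{eq:shape}
v_t(k)\le\PP\big(\mathrm{Poisson}(t)\ge k\big),\qquad k\,v_t(k)\le8D_t\,u_t(k).
\end{equation}
\end{lem}

\begin{proof}
The profile $v_0$ is convex. Between jumps, $\Delta v$, extended by $0$ at $k=0$, solves the heat equation, so it stays nonnegative. A jump replaces the convex sequence $(v(1),v(2),v(3),\dots)$ by $(1,v(2),v(3),\dots)$, and raising the first term preserves convexity. Thus $v_t$ is convex. Being bounded, it is nonincreasing.

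It follows that jumps lower $v$. So $v_t(k)$ is at most the solution of the heat equation without jumps, which is the probability that a walk started at $k$ hits $0$ by time $t$. This requires at least $k$ steps, which gives the first bound.

For the second bound we drop the index $t$. The function $u$ is concave with $u(0)=0$ and $u(\infty)=1$, so $u(k)>0$. Also $jv(j)\le D$ for every $j$. If $u(k)\ge\frac12$, then $kv(k)\le D\le2Du(k)$. Otherwise let $m=\lfloor k/(2u(k))\rfloor\ge k$. Concavity gives $u(m)\le mu(k)/k\le\frac12$, and hence $D\ge mv(m)\ge m/2\ge k/(8u(k))$.
\end{proof}

\subsection{Functionals of the profile}
For a functional $\Phi$ of the profile, write $\Phi_t=\Phi(v_t)$. Let $\dot\Phi$ be its derivative along the heat equation, let $\Phi^\sharp$ be its value after a jump, and set
\[
\cL\Phi=\dot\Phi+\frac p2\,(\Phi^\sharp-\Phi).
\]
Then
\begin{equation}\label{eq:dynkin}
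\Phi_t-\Phi_0-\int_0^t(\cL\Phi)_s\,ds=\int_0^t(\Phi^\sharp-\Phi)_{s-}\,dM_s .
\end{equation}
For every functional used below, the first bound in \eqref{eq:shape} justifies termwise differentiation and summation by parts, and it bounds $\Phi$, $\dot\Phi$ and $\Phi^\sharp$ by deterministic constants on bounded time intervals. So \eqref{eq:dynkin} is a square integrable martingale, with predictable quadratic variation $\int_0^t\frac{p_s}2(\Phi^\sharp_s-\Phi_s)^2ds$. All our functionals vanish at time $0$, and therefore
\begin{equation}\label{eq:mean}
\E\,\Phi_t=\E\int_0^t(\cL\Phi)_s\,ds.
\end{equation}

Besides $D$ we use the moments $Q=\sum_kk\,v(k)$ and $H=\sum_kk^2v(k)$. Summation by parts, with $v(0)=1$ and $v(1)=1-p$, gives
\begin{equation}\label{eq:table}
\begin{aligned}
\dot D&=p/2, &\qquad \dot Q&=1/2, &\qquad \dot H&=D+1/2,\\
D^\sharp&=D-(1-p), & Q^\sharp&=Q-D, & H^\sharp&\le H.
\end{aligned}
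\end{equation}
Consequently,
\begin{align}
\cL D&=\tfrac12p^2,\qquad\qquad \cL Q=\tfrac12(1-pD),\label{eq:LD}\\
\cL(D^3)&=\tfrac32(pD)^2+\tfrac32\,pD\,(1-p)^2-\tfrac12\,p(1-p)^3.\label{eq:LD3}
\end{align}

\subsection{Proof outline}
If $p$ is small and $pD$ is close to $1$, then $D^3$ has drift close to $3$ by \eqref{eq:LD3}, and its quadratic variation grows at rate close to $\frac p2(3D^2)^2\approx\frac92D^3$. So $\frac89D^3$ behaves like a squared Bessel process of dimension $\frac83$, and $X$ grows at rate $p/2\approx1/(2D)$. Section~\ref{sec:limit} turns this into a proof of Theorem~\ref{thm:main}.

The real task is to show that $pD\approx1$. The formula for $\cL Q$ controls the time average of $pD$, so a bound on $(pD-1)^+$ is enough. To obtain one, we compare the tail sum $\sum_{j>k}v(j)$ with $Dv(k)$. The two agree at $k=0$ for every profile, and they agree for all $k$ when $v$ is geometric. At $k=1$ their difference is $pD-1+p$. In Section~\ref{sec:energy} we apply an energy inequality to the positive part of this difference. A first application shows that $pD$ is bounded in mean square. A second, after subtracting a multiple of $u$, shows that $(pD-1)^+$ is small.

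\section{A priori bounds}

\begin{lem}\label{lem:apriori}
For all $t\ge0$,
\[
D_t\le\sqrt t,\qquad H_t\le t^{3/2}+t,\qquad \E\int_0^tp_sD_s\,ds=t-2\,\E Q_t\le t .
\]
\end{lem}

\begin{proof}
By \eqref{eq:table}, $Q$ grows at rate $\frac12$ and jumps downwards, so $Q_t\le t/2$. Since $v\le1$,
\[
D^2\le2\sum_kv(k)\sum_{j=1}^kv(j)\le2Q,
\]
which gives the first bound. The second follows from $\dot H=D+\frac12$ and $H^\sharp\le H$. The identity is \eqref{eq:mean} for $Q$.
\end{proof}

\section{An energy estimate for the speed}\label{sec:energy}

This section proves the following proposition.

\begin{prop}\label{prop:main}
For all $t\ge1$,
\begin{equation}\label{eq:main}
\E\int_0^tp_s^2\,ds\le5\,t^{1/3},\qquad\qquad \E\int_0^t(p_sD_s-1)^2\,ds\le C\,t^{35/36}.
\end{equation}
\end{prop}

\subsection{The energy inequality}
For a constant $c\ge0$ and $k\ge0$, define
\[
G(k)=\sum_{j>k}v(j),\qquad f^c(k)=G(k)-Dv(k)-c\,u(k),\qquad g^c(k)=f^c(k)^+ .
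\]
Note that $f^c(0)=0$ and $0\le g^c\le G$. Put
\[
\cE^c=\sum_{k\ge0}\big(g^c(k+1)-g^c(k)\big)^2,\qquad N^c=\sum_kv(k)^2\,\one\{f^c(k)>-1\}.
\]
By Cauchy--Schwarz, $g^c(k)\le\sqrt{k\cE^c}$. Since $f^c(1)=pD-(1-p)-cp$, the case $k=1$ gives
\begin{equation}\label{eq:trace}
pD-1\le\sqrt{\cE^c}+cp .
\end{equation}

\begin{lem}\label{lem:energy}
For all $c\ge0$ and $t\ge0$,
\[
\E\int_0^t\cE^c_s\,ds\le\frac12\,\E\int_0^tp_sN^c_s\,ds .
\]
\end{lem}

\begin{proof}
We omit the superscript $c$ and compute the drift of $F=\sum_kg(k)^2$.

Between jumps, for $k\ge1$, we have $\dot G(k)=\frac12(v(k)-v(k+1))=\frac12\Delta G(k)$. Since $u$ and $v$ also solve the heat equation and $\dot D=p/2$,
\[
\dot f(k)=\tfrac12\Delta f(k)-\tfrac p2\,v(k).
\]
Sum by parts, using $g(0)=0$ and the inequality $(a^+-b^+)(a-b)\ge(a^+-b^+)^2$. This gives
\begin{equation}\label{eq:Fdot}
\dot F=\sum_kg(k)\Delta f(k)-p\sum_kg(k)v(k)\le-\cE-p\sum_kg(k)v(k).
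\end{equation}

A jump shifts $G$, $v$ and $u$ by one site and lowers $D$ by $v(1)$. So for $k\ge1$,
\[
f^\sharp(k)=f(k+1)+v(1)\,v(k+1)\le f(k+1)+v(k+1).
\]
For real $a$ and $0\le b\le1$ we have $((a+b)^+)^2\le(a^+)^2+2a^+b+b^2\one\{a>-1\}$. Therefore
\begin{equation}\label{eq:Fjump}
F^\sharp\le\sum_k\big((f(k)+v(k))^+\big)^2\le F+2\sum_kg(k)v(k)+N.
\end{equation}

When we combine \eqref{eq:Fdot} and \eqref{eq:Fjump}, the sums $\sum_kg(k)v(k)$ cancel, leaving
\[
\cL F\le-\cE+\tfrac12pN .
\]
At time $0$ we have $f=-cu\le0$, so $F_0=0$. The lemma follows from \eqref{eq:mean} and $F_t\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
\ \medskip

\noindent\textbf{Step 1: the case $c=0$.}
Let $\Lambda=1+\sqrt{\cE^0}$. By \eqref{eq:trace}, $pD\le\Lambda$. Since $N^0\le D$, Lemmas~\ref{lem:energy} and~\ref{lem:apriori} give $\E\int_0^t\cE^0_s\,ds\le t/2$, and hence
\begin{equation}\label{eq:Lambda}
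\E\int_0^t\Lambda_s^2\,ds\le3t .
\end{equation}
By \eqref{eq:LD3}, $\cL(D^3)\le3\Lambda^2$, so $\E D_t^3\le9t$. Together with \eqref{eq:LD} and Jensen's inequality, this yields
\begin{equation}\label{eq:p2}
\E\int_0^tp_s^2\,ds=2\,\E D_t\le2(9t)^{1/3}\le5t^{1/3},
\end{equation}
which is the first bound in \eqref{eq:main}.

\medskip
\noindent\textbf{Step 2: the positive part of $pD-1$.}
Let $c>0$. If $k\ge1$ and $f^c(k)>-1$, then
\[
c\,u(k)<1+g^0(k)\le\Lambda\sqrt k,
\]
and so $v(k)\le8D\Lambda/(c\sqrt k)$ by \eqref{eq:shape}. The function $x\mapsto v(\lceil x\rceil)$ on $(0,\infty)$ takes values in $[0,1]$ and has integral $D$. Thus $\sum_kv(k)/\sqrt k\le\int_0^Dx^{-1/2}dx=2\sqrt D$, and we obtain
\[
pN^c\le\frac{8\,pD\,\Lambda}{c}\sum_k\frac{v(k)}{\sqrt k}\le\frac{16\,\Lambda^2\sqrt D}{c}.
\]
For $s\le t$ we have $\sqrt{D_s}\le t^{1/4}$ by Lemma~\ref{lem:apriori}. So Lemma~\ref{lem:energy} and \eqref{eq:Lambda} give $\E\int_0^t\cE^c_s\,ds\le24\,t^{5/4}/c$. Now use \eqref{eq:trace} and \eqref{eq:p2}, and choose $c=t^{11/36}$:
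\begin{equation}\label{eq:plus}
\E\int_0^t\big((p_sD_s-1)^+\big)^2ds\le\frac{48\,t^{5/4}}{c}+10\,c^2t^{1/3}=58\,t^{17/18}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the negative part.}
By Cauchy--Schwarz, $Q^2\le DH$. Hence Lemma~\ref{lem:apriori} and \eqref{eq:p2} give
\[
\E Q_t\le(2t^{3/2}\,\E D_t)^{1/2}\le Ct^{11/12}.
\]
The identity in Lemma~\ref{lem:apriori}, followed by Cauchy--Schwarz and \eqref{eq:plus}, now shows that
\[
\E\int_0^t(1-p_sD_s)^+ds=2\,\E Q_t+\E\int_0^t(p_sD_s-1)^+ds\le Ct^{35/36}.
\]
Since $(1-pD)^+\le1$, the same bound holds with the integrand on the left squared. Adding \eqref{eq:plus} gives the second bound in \eqref{eq:main}. \qed

\section{The scaling limit}\label{sec:limit}

Define the rescaled processes
\[
R^t_s=t^{-1/3}D_{st},\qquad \pi^t_s=t^{1/3}p_{st},\qquad Y^t_s=\tfrac89(R^t_s)^3 .
\]
Fix $T\ge1$ and let $\|\cdot\|$ be the norm of $L^2(\PP\otimes ds)$ over $s\in[0,T]$. For $t\ge1$, Proposition~\ref{prop:main} gives
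\begin{equation}\label{eq:rescaled}
\|\pi^t\|^2\le5T^{1/3},\qquad\qquad \lim_{t\to\infty}\|\pi^tR^t-1\|=0 .
\end{equation}
In particular, $p_{st}\to0$ and $p_{st}D_{st}\to1$ in this norm.

\subsection{Convergence of the deficit}
We use the following special case of \cite[Chapter 7, Theorem 4.1]{EK}.

\begin{thm}[Ethier and Kurtz]\label{thm:EK}
Let $a\ge0$ and $b$ be continuous functions on $\mathbb R$. Suppose that, for every initial law, the equation $dY=b(Y)\,ds+\sqrt{a(Y)}\,dB$ has a nonexplosive weak solution that is unique in law. Let $Y^n$ be c\`adl\`ag processes with $Y^n_0=0$ such that $Y^n_s-\int_0^sb^n_r\,dr$ is a square integrable martingale with predictable quadratic variation $\int_0^sa^n_r\,dr$. For $K,T>0$ let $\zeta_n=T\wedge\inf\{s:|Y^n_s|\vee|Y^n_{s-}|\ge K\}$. Suppose that for all $K$ and $T$,
\[
\E\sup_{s\le\zeta_n}|Y^n_s-Y^n_{s-}|^2\to0,\qquad
\E\int_0^{\zeta_n}\Big(|b^n_s-b(Y^n_s)|+|a^n_s-a(Y^n_s)|\Big)ds\to0 .
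\]
Then $Y^n$ converges in distribution, in the Skorokhod space, to the solution started at $0$.
\end{thm}

\begin{prop}\label{prop:deficit}
As $t\to\infty$, $R^t$ converges in distribution to $R=\frac12(3V)^{2/3}$.
\end{prop}

\begin{proof}
Take $a(y)=4|y|$ and $b(y)=\frac83$. The corresponding equation is well posed, and its solution from $0$ is the squared Bessel process $V^2$ \cite[Chapter XI, \S1]{RY}. We check the hypotheses of Theorem~\ref{thm:EK} for $Y^t$, along any sequence $t\to\infty$.

Let $J=D^3-(D^\sharp)^3$. By \eqref{eq:dynkin}, the drift and variance rates of $Y^t$ are
\[
b^t_s=\frac89\,\cL(D^3),\qquad a^t_s=\frac{32}{81\,t}\,pJ^2 .
\]
Here and in the rest of this proof, $p$, $D$, $J$ and $\cL(D^3)$ are evaluated at time $st$. By \eqref{eq:LD3} and \eqref{eq:rescaled}, $b^t\to\frac89(\frac32+\frac32)=\frac83$ in $L^1(\PP\otimes ds)$.

Since $0\le D^\sharp\le D\le D^\sharp+1$, we have $0\le J\le3D^2$. Expanding the cube,
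\[
3D^2-J=3D^2p+3D(1-p)^2-(1-p)^3\le3D(pD+1).
\]
Therefore $0\le9D^4-J^2\le18D^3(pD+1)$, and
\[
|a^t_s-4Y^t_s|\le Y^t_s\,\Big(4\,|pD-1|+8\,p\,(pD+1)\Big).
\]
The bracket tends to $0$ in $L^1(\PP\otimes ds)$ by \eqref{eq:rescaled}, and $Y^t\le K$ before the stopping time.

Finally, $J\le3D^2$ shows that a jump of $Y^t$ at time $s$ has size at most $\frac83t^{-1/3}(R^t_{s-})^2$. Up to and including the stopping time, this is at most $CK^{2/3}t^{-1/3}$.

Theorem~\ref{thm:EK} now gives $Y^t\to V^2$, and so $R^t=(\frac98Y^t)^{1/3}\to(\frac98V^2)^{1/3}=R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Note that $Z=1/(2R)$. By Lemma~\ref{lem:poisson},
\[
t^{-2/3}X_{st}=\frac12\int_0^s\pi^t_r\,dr+t^{-2/3}M_{st},
\]
and Doob's inequality gives $\E\sup_{s\le T}M_{st}^2\le2Tt$. So the last term tends to $0$ uniformly on $[0,T]$ in probability, and it remains to find the limit of the integral.

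For $\varepsilon>0$, Proposition~\ref{prop:deficit} and the continuous mapping theorem give
\begin{equation}\label{eq:eps}
\Big\{\int_0^s\frac{dr}{2(R^t_r+\varepsilon)}\Big\}_{s\le T}\overset{d}{\longrightarrow}\Big\{\int_0^s\frac{dr}{2(R_r+\varepsilon)}\Big\}_{s\le T}
\end{equation}
in $C[0,T]$. The variable $V_r$ has the law of $\sqrt r\,V_1$, and $V_1$ has density proportional to $x^{5/3}e^{-x^2/2}$ on $(0,\infty)$. Hence $R_r>0$ almost surely for each $r>0$, and $\E\int_0^TZ_r\,dr=\frac32T^{2/3}\,\E Z_1<\infty$. As $\varepsilon\to0$, the right side of \eqref{eq:eps} therefore converges almost surely and uniformly to $\int_0^sZ_r\,dr$.

To remove $\varepsilon$ from the left side, observe that
\[
\Big|\pi^t-\frac1{R^t+\varepsilon}\Big|\le\frac{|\pi^tR^t-1|}{\varepsilon}+\pi^t\,\frac{\varepsilon}{R^t+\varepsilon}.
\]
The functional $\rho\mapsto\int_0^T\varepsilon^2(\rho_r+\varepsilon)^{-2}dr$ is bounded and continuous on nonnegative paths. So Cauchy--Schwarz, \eqref{eq:rescaled} and Proposition~\ref{prop:deficit} yield
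\[
\limsup_{t\to\infty}\ \E\int_0^T\Big|\pi^t_r-\frac1{R^t_r+\varepsilon}\Big|\,dr\le(5T^{1/3})^{1/2}\,\Big\|\frac{\varepsilon}{R+\varepsilon}\Big\| .
\]
The right side tends to $0$ as $\varepsilon\to0$, by dominated convergence. The standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bill} now shows that $\frac12\int_0^s\pi^t_r\,dr$ converges in distribution in $C[0,T]$ to $\int_0^sZ_r\,dr$. Since $T$ is arbitrary, the theorem follows. \qed

\end{document}
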